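# Normality and rational singularities of adjoint nullcones: a complete classification

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathfrak g$ be a semisimple Lie algebra over an algebraically closed field $k$ of characteristic $0$, with group $G$. Let $\mathfrak b=\mathfrak h\oplus\mathfrak n$ be a Borel subalgebra and $X=G/B$. For $r\ge2$, the nullcone $\mathcal N_r=G\cdot\mathfrak n^r$ and the variety $\mathcal B_r=G\cdot\mathfrak b^r$ are closed in $\mathfrak g^r$. They have resolutions of singularities [CZ, Lemma 2.1]
$$\widetilde{\mathcal N}_r=G\times_B\mathfrak n^r,\qquad \widetilde{\mathcal B}_r=G\times_B\mathfrak b^r .$$
These varieties are products over the simple factors of $\mathfrak g$, so we state our results for simple $\mathfrak g$.

**Previous results.** The nilpotent cone $\mathcal N_1$ has rational singularities (Hesselink [He]). Zaiter [Z] showed that the normalization map of $\mathcal N_2$ is bijective. She also asserted that the normalizations of $\mathcal N_2$ and $\mathcal B_2$ always have rational singularities. The best later results known to me are the following.

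- For all $r$, $\mathcal N_r$ has rational singularities in type $A_1$ (Snowden [S]) and in type $A_2$ (Vilonen–Xue [VX]).
- Normality can fail in type $B_2$ [VX]. The computation in [VX, §5.3] shows that it fails in type $A_3$ for $r\ge3$. Hemelsoet–Voorhaar [HV] showed by computer that it fails in type $G_2$ for $r=2$.
- In type $A_5$ the normalization need not have rational singularities [VX]. This counterexample uses four copies of $\mathfrak g$.
- $\mathcal N_r$ has rational singularities if and only if it is Cohen–Macaulay (Charbonnel–Zaiter [CZ]).

We decide these questions for every $\mathfrak g$ and every $r$.

**Theorem A.** *For $\mathfrak g$ simple and $r\ge2$, the following are equivalent:*

1. *$\mathcal N_r$ is normal;*
2. *$\mathcal N_r$ is Cohen–Macaulay;*
3. *$\mathcal N_r$ has rational singularities;*
4. *$\mathfrak g$ has type $A_1$ or $A_2$, or $r=2$ and $\mathfrak g$ has type $A_3$ or $A_4$.*

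**Theorem B.** *For $\mathfrak g$ simple and $r\ge2$, the following are equivalent:*

1. *the normalization of $\mathcal N_r$ has rational singularities;*
2. *the normalization of $\mathcal N_r$ is Cohen–Macaulay;*
3. *the normalization of $\mathcal B_r$ has rational singularities;*
4. *$(\mathfrak g,r)$ occurs in the following table.*

| $r$ | type of $\mathfrak g$ |
|---|---|
| $2$ | $A_n\ (n\le8)$; $B_n,C_n,D_n\ (n\le5)$; $G_2$ |
| $3$ | $A_n\ (n\le5)$; $B_2,B_3,B_4$; $C_3$; $G_2$ |
| $\ge4$ | $A_n\ (n\le4)$; $B_2,B_3$; $C_3$; $G_2$ |

The first row is the exact range of validity of Zaiter's assertion. For example, it is true for $\mathfrak{sl}_9$ and false for $\mathfrak{sl}_{10}$.

Since $H^i(\widetilde{\mathcal N}_r,\mathcal O)=H^i(X,\operatorname{Sym}(T_X^{\oplus r}))$, Theorem B and [VX, Lemma 4.1] give the following.

**Corollary.** *For simple $\mathfrak g$, all tensor powers of $T_{G/B}$ have no higher cohomology if and only if the type is $A_1,\dots,A_4,B_2,B_3,C_3$ or $G_2$.*

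The new content is the two classifications, apart from the cases credited above. The negative results come from finite sets and curves of positive genus that occur as fibres in slices of $\widetilde{\mathcal B}_r\to\mathfrak g^r$ (§3). The positive results come from an inequality for parabolic induction (§§4–8). No computer calculation is used.

## 2. Cohomological criteria

Let $F$ be a projective variety and $W$ a vector space. Let $Z\subset F\times W$ be a subbundle with quotient bundle $E$. By the Kempf–Weyman technique [W, Theorems 5.1.2, 5.4.1], $R\Gamma(Z,\mathcal O)$ is represented by a minimal graded free complex whose term in cohomological degree $i$ is
$$\bigoplus_pH^{p+i}(F,\wedge^pE^*)\otimes k[W].$$
This complex is equivariant for any reductive group acting on the data. Nakayama's lemma gives:

**Lemma 1.** *The largest $i$ with $H^i(Z,\mathcal O)\ne0$ is the largest $q-p$ with $H^q(F,\wedge^pE^*)\neq0$. For this $i$, the space of minimal generators of $H^i(Z,\mathcal O)$ is $\bigoplus_pH^{p+i}(F,\wedge^pE^*)$.*

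We take the roots of $B$ to be negative, and write $V_\lambda$ for the simple module of highest weight $\lambda$. For fixed $r$ and dominant $\lambda$ in the root lattice, put
$$f(\lambda)=f_G(\lambda)=\min\{p-q:\ V_\lambda\subset H^q(X,\wedge^p(\Omega_X^{\oplus r}))\},$$
with $\min\emptyset=+\infty$. The function $f$ is additive for products of groups. It is invariant under automorphisms of $G$, so $f(\lambda^*)=f(\lambda)$.

Say that $(\mathfrak g,r)$ satisfies **(V)** if $H^{>0}(\widetilde{\mathcal N}_r,\mathcal O)=0$.

**Lemma 2.**

(a) *For both $\widetilde{\mathcal N}_r$ and $\widetilde{\mathcal B}_r$, the largest $i$ with $H^i(\mathcal O)\ne0$ is $i=-\min f$. For this $i$, the $k[\mathfrak g^r]$-module $H^i(\widetilde{\mathcal N}_r,\mathcal O)$ is generated by copies of modules $V_\lambda$ with $f(\lambda)=-i$.*

(b) *Conditions 1–3 of Theorem B are each equivalent to* (V), *and hence to $f\ge0$.*

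(c) *If $\mathcal N_r$ is Cohen–Macaulay, it is normal. If $f(0)\ge0$ and $f(\lambda)>0$ for all $\lambda\ne0$, then $\mathcal N_r$ has rational singularities.*

*Proof.* (a) Apply Lemma 1 to $\widetilde{\mathcal B}_r$, for which $E^*=\Omega_X^{\oplus r}$. The map $\widetilde{\mathcal B}_r\to\mathfrak h^r$ is smooth with zero fibre $\widetilde{\mathcal N}_r$, so
$$R\Gamma(\widetilde{\mathcal N}_r,\mathcal O)=R\Gamma(\widetilde{\mathcal B}_r,\mathcal O)\otimes^L_{k[\mathfrak h^r]}k .$$
By the graded Nakayama lemma the top degrees agree. The top cohomology for $\widetilde{\mathcal N}_r$ is a quotient of that for $\widetilde{\mathcal B}_r$.

(b) Conditions 1 and 3 are equivalent to (V) by (a). The Springer resolution is an isomorphism over the regular orbit. Hence $\widetilde{\mathcal N}_r\to\mathcal N_r$ is an isomorphism over the tuples whose span contains a regular element. The complement of this locus in $\widetilde{\mathcal N}_r$ has codimension $r\geq2$. Thus the canonical sheaf of $\widetilde{\mathcal N}_r$ pushes forward to that of the normalization. Kempf's criterion [KKMS, p. 50] now gives $1\Leftrightarrow2$.

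(c) We have just seen that $\mathcal N_r$ is smooth in codimension one, so Serre's criterion gives the first claim. Under the second hypothesis, (V) holds and $\mathcal O(\widetilde{\mathcal N}_r)$ is generated over $k[\mathfrak g^r]$ by invariants. These are $k[\mathfrak n^r]^B=k$, so $\mathcal N_r$ is normal. ∎

## 3. The negative results

The next lemma is one direction of [CZ, Theorem 1.1(i)]. We include a proof.

**Lemma 3.** *If $\mathcal N_r$ is normal, then $k[\mathfrak g^r\times\mathfrak h^r]\to\mathcal O(\widetilde{\mathcal B}_r)$ is surjective.*

*Proof.* We use Hironaka's lemma [Ha, III.9.12]. It says that a local ring $A$ of a variety is normal if, for some $t\in A$, the ideal $tA$ has a single minimal prime $\mathfrak p$, the element $t$ generates $\mathfrak pA_{\mathfrak p}$, and $A/\mathfrak p$ is normal.

Choose a complete flag $(H_j)$ in $\mathfrak h^r$. Let $Y_j\subset\widetilde{\mathcal B}_r$ be the preimage of $H_j$, and let $C_j$ be its image in $\mathfrak g^r\times H_j$. Then $C_0=\mathcal N_r$, and $C_{j-1}$ is the reduced zero set of a linear form $t$ on the irreducible cone $C_j$.

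The map $G\times_B\mathfrak b\to\mathfrak g\times\mathfrak h$ is a closed immersion over the regular elements of $\mathfrak g$. So $Y_j\to C_j$ is an isomorphism where the first component is regular, and $t$ is a uniformizer along $C_{j-1}$. By induction every $C_j$ is normal at its vertex, hence normal. Finally, $\widetilde{\mathcal B}_r$ is proper and birational over the last $C_j$. ∎

Let $L$ be the centralizer of an element $h\in\mathfrak h$, and write $\mathfrak g=\mathfrak l\oplus\mathfrak l^\perp$. Choose $L$-submodules $W_2,\dots,W_r\subset\mathfrak l^\perp$ and put $W=\bigoplus W_i$. Choose a real coweight $\eta$ that vanishes on no weight of $W$.

Let $W_+$ be the sum of the $\eta$-positive weight spaces, and let $Q\subset L$ be a parabolic subgroup stabilizing it. Put
$$F=L/Q,\qquad Z=L\times_QW_+,\qquad E=L\times_Q(W/W_+).$$

**Lemma 4.**

(a) *If $(\mathfrak g,r)$ satisfies* (V), *then so does $([\mathfrak l,\mathfrak l],r)$, and $H^{>0}(Z,\mathcal O)=0$.*

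(b) *If $\mathcal N_r$ is normal, then the nonempty fibres of $Z\to W$ are connected.*

*Proof.* Let $\mathfrak l^\circ$ be the affine open set of $y\in\mathfrak l$ such that $\operatorname{ad}y$ is invertible on $\mathfrak l^\perp$. Put $S=\mathfrak l^\circ\times\mathfrak g^{r-1}$. The action map $G\times S\to\mathfrak g^r$ is smooth, so $\widetilde{\mathcal B}_r|_S$ is smooth. By flat base change, its structure sheaf has no higher cohomology in case (a). In case (b), Lemma 3 shows likewise that all its functions come from $S\times\mathfrak h^r$.

A Borel subalgebra containing $y\in\mathfrak l^\circ$ contains a Cartan subalgebra containing the semisimple part of $y$. That Cartan subalgebra lies in $\mathfrak l$, so it contains $h$. The Borel subalgebras containing $h$ form finitely many closed $L$-orbits.

Choose a Borel subalgebra $\mathfrak b'\supset\mathfrak h$ containing all $\eta$-positive root spaces, and put $B_L=B'\cap L$. By the above,
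$$Z'=L\times_{B_L}\bigl((\mathfrak b'\cap\mathfrak l^\circ)\times(\mathfrak b')^{r-1}\bigr)$$
is open and closed in $\widetilde{\mathcal B}_r|_S$.

The map $w\mapsto(h,w)$ and projection along root spaces exhibit $L\times_{B_L}W_+$ as a retract of $Z'$. This retract is a flag bundle over $Z$, and functions from $\mathfrak h^r$ are constant on it. So $H^{>0}(Z,\mathcal O)=0$ in case (a). In case (b), $k[W]\to\mathcal O(Z)$ is surjective, and Stein factorization gives connected fibres.

Similarly, the part of $\widetilde{\mathcal B}_r(\mathfrak l)$ over $\mathfrak l^\circ\times\mathfrak l^{r-1}$ is a retract of $Z'$. So in case (a) the higher direct images of $\mathcal O$ on $\mathfrak l^r$ vanish near $(h,0,\dots,0)$. By central translation and scaling they vanish everywhere. ∎

The bundle $E$ is globally generated by $W$, and the fibres of $Z\to W$ are the zero loci of these sections. Bertini's theorem, Serre duality and Lemma 1 therefore give two tests.

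- **(T1)** If $\operatorname{rk}E=\dim F$ and $\deg c_{\rm top}(E)>1$, then $\mathcal N_r$ is not normal.
- **(T2)** If $\operatorname{rk}E<\dim F$ and $H^0(F,K_F\otimes\det E)\ne0$, then (V) fails.

The same $W$ and $\eta$ work for larger $r$, and for any algebra whose Dynkin diagram contains the given one.

In the table below, $U,U',U''$ are the standard modules of the successive linear factors of $L$. We omit tensor signs, and exponents on modules and bundles denote direct sums. $Fl$ is the flag variety of $SL_3$, and $Q^3$ is the three-dimensional quadric. Their anticanonical bundles are $\mathcal O(2,2)$ and $\mathcal O(3)$.

For $F_4$ and $E_6$ we use the standard decompositions
$$\mathfrak f_4=\mathfrak{sl}_3^{\oplus2}\oplus(S^2U\otimes k^3)\oplus(\text{dual}),\qquad
\mathfrak e_6=\mathfrak{sl}_3^{\oplus3}\oplus(U\otimes U'\otimes k^3)\oplus(\text{dual}).$$
In these two cases $L$ is the centralizer of a Cartan subalgebra of the last $\mathfrak{sl}_3$, whose weights on $k^3$ are $\chi_1,\chi_2,\chi_3$.

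| | type, $r$ | $L$ | $W$ | $F$ | $E$ |
|---|---|---|---|---|---|
|1|$C_2,2$|$GL_2$|$S^2U$|$\mathbb P^1$|$\mathcal O(2)$|
|2|$G_2,2$|short $A_1$|$S^3U$|$\mathbb P^1$|$\mathcal O(3)$|
|3|$A_3,3$|$GL_2^2$|$(UU'^*)^2$|$(\mathbb P^1)^2$|$\mathcal O(1,1)^2$|
|4|$D_4,2$|$3A_1$|$UU'U''$|$(\mathbb P^1)^2$|$\mathcal O(1,1)^2$|
|5|$A_5,2$|$GL_2^3$|$UU'^*+UU''^*+U'U''^*$|$(\mathbb P^1)^3$|$\mathcal O(1,1,0)+\mathcal O(1,0,1)+\mathcal O(0,1,1)$|
|6|$A_5,4$|$GL_3^2$|$(UU'^*)^3$|$(\mathbb P^2)^2$|$\mathcal O(1,1)^3$|
|7|$B_4,4$|$GL_2\times SO_5$|$(Uk^5)^3$|$\mathbb P^1\times Q^3$|$\mathcal O(1,1)^3$|
|8|$A_6,3$|$GL_3\times GL_2^2$|$(UU'^*+U^*U'')^2$|$Fl\times(\mathbb P^1)^2$|$\mathcal O(1,0;1,0)^2+\mathcal O(0,1;0,1)^2$|
|9|$B_5,3$|$GL_2\times GL_1\times SO_5$|$(Uk^5)^2+U'k^5$|$\mathbb P^1\times Q^3$|$\mathcal O(1,1)^2+\mathcal O(0,1)$|
|10|$C_4,3$|$GL_4$|$(S^2U)^2$|$\mathbb P^3$|$\mathcal O(2)^2$|
|11|$D_4,3$|$3A_1$|$(UU'U'')^2$|$(\mathbb P^1)^3$|$\mathcal O(1,1,1)^2$|
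|12|$F_4,2$|short $A_2$|$S^2U\chi_1+(S^2U\chi_2)^*$|$Fl$|$\mathcal O(2,0)+\mathcal O(0,2)$|
|13|$B_6,2$|$GL_3\times GL_2\times SO_3$|$UU'+UU'^*+Uk^3$|$\mathbb P^2\times(\mathbb P^1)^2$|$\mathcal O(1,1,0)^2+\mathcal O(1,0,2)$|
|14|$C_6,2$|$GL_4\times GL_2$|$UU'+UU'^*+S^2U$|$\mathbb P^3\times\mathbb P^1$|$\mathcal O(1,1)^2+\mathcal O(2,0)$|
|15|$D_6,2$|$GL_2^2\times SO_4$|$Uk^4+U'k^4+UU'^*$|$(\mathbb P^1)^4$|$\mathcal O(1,0,1,1)+\mathcal O(0,1,1,1)+\mathcal O(1,1,0,0)$|

We must exhibit $\eta$. In row 4, let it have eigenvalues $\pm1$ on $U$ and $U'$, let it be zero on $U''$, and add a central part acting by $1$ on $W$.

In every other row we need each irreducible summand of $W$ to have exactly one negative weight. That summand then contributes to $E$ the line bundle of which it is the space of sections. In rows 1–3 and 6–12, the nonisomorphic summands have linearly independent central characters. So we choose $\eta$ regular on $[\mathfrak l,\mathfrak l]$ and adjust its central part. In the remaining rows we use the following eigenvalues on the successive standard modules:

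- row 5: $(6,3),(5,2),(4,1)$;
- row 13: $(3,3,1),(2,-2),(2,0,-2)$;
- row 14: $(3,3,3,-1),(2,-2)$;
- row 15: $(5,2),(4,1),(3,0,0,-3)$.

Rows 1–5 satisfy (T1). Rows 6–15 satisfy (T2): the bundle $K_F\otimes\det E$ is $\mathcal O(1,0)$ in row 7 and trivial otherwise. We need two more examples, both with $r=2$.

**Type $A_9$.** Take $L=GL(U)\times GL(U')\times GL(M_1)\times GL(M_2)$. Let $\eta$ have eigenvalues $(9,8,-1)$ on $U$, $(1,-8,-9)$ on $U'$, and $(2,-2)$ on each $M_i$. Put
$$W=UU'^*+UM_1^*+UM_2^*+M_1U'^*+M_2U'^*.$$
Each summand has exactly one negative weight. So $E$ has rank $5$ on the sixfold $(\mathbb P^2)^2\times(\mathbb P^1)^2$, and $\det E=\mathcal O(3,3,2,2)=K_F^{-1}$.

**Type $E_6$.** Let $\eta$ have eigenvalues $(1,0,-1)$ on $U$ and on $U'$, and values $\frac13,\frac43,-\frac53$ on $\chi_1,\chi_2,\chi_3$. Put
$$W=UU'\chi_1+UU'\chi_2+(UU'\chi_3)^*.$$
The summands have $3$, $1$ and $1$ negative weights. On $F=Fl\times Fl$, the corresponding summands of $E$ have determinants $\mathcal O(1,1;1,1)$, $\mathcal O(1,0;1,0)$ and $\mathcal O(0,1;0,1)$. Again $\operatorname{rk}E=5<\dim F$ and $\det E=K_F^{-1}$.

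Every pair $(\mathfrak g,r)$ outside the list of Theorem A is obtained from rows 1–5 by enlarging the diagram or $r$. Every pair outside the table of Theorem B is obtained in the same way from rows 6–15 or the last two examples. This proves the negative halves of both theorems.

By Lemmas 2 and 4(a), Theorem B will follow once we prove (V) for
$$A_4,B_3,C_3,G_2\ (\text{all }r);\qquad A_5,B_4\ (r=3);\qquad A_8,B_5,C_5,D_5\ (r=2).\tag{1}$$

## 4. An inequality for parabolic induction

Let $P\supset B$ be a parabolic subgroup with Levi factor $L$. Let $\Psi$ be the set of positive roots that are not roots of $L$. For an $L$-dominant weight $\mu$, let $\mathcal V_\mu$ be the corresponding irreducible bundle on $G/P$. For a bundle $\mathcal E$ on $G/P$ put
$$g(\mathcal E)=\max\{q-m:\ H^q(G/P,\mathcal E\otimes\wedge^m(\Omega^{\oplus r}))\ne0\}.$$

**Lemma 5.** *Consider the condition*
$$V_\lambda\subset H^q(G/P,\mathcal V_\mu\otimes\wedge^m(\Omega^{\oplus r})).\tag{2}$$

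(a) *If $f_G(\lambda)<\infty$, there are $\mu,m,q$ satisfying* (2) *with $f_G(\lambda)\ge f_L(\mu)+m-q$. In particular,* (V) *holds if $g(\mathcal V_\mu)\le f_L(\mu)$ for all dominant $\mu$ in the root lattice of $L$.*

(b) *If* (2) *holds, there are an $L$-dominant Weyl conjugate $x$ of $\lambda$ and integers $c_\alpha\ge-1$, for $\alpha\in\Psi$, such that*
$$\mu=x+\sum c_\alpha\alpha,\qquad m-q=\sum c_\alpha,$$
$$c_\alpha\ge0\ \text{ if }(x,\alpha)>0,\qquad c_\alpha\le r-1\ \text{ if }(x,\alpha)<0 .$$

*Proof.* (a) For $\pi:X\to G/P$, filter $\wedge^p(\Omega_X^{\oplus r})$ with quotients $\wedge^{p-m}(\Omega_\pi^{\oplus r})\otimes\pi^*\wedge^m(\Omega_{G/P}^{\oplus r})$. Then apply the Leray spectral sequence. The radical of $P$ acts trivially on the cohomology of $\wedge^{p-m}(\Omega_{P/B}^{\oplus r})$, so the direct images are sums of bundles $\mathcal V_\mu$.

(b) By Bott's theorem, the bundle in (2) has a composition factor $\mathcal V_\nu$ with $\nu=w(\lambda+\rho)-\rho$. Here the set $D=\{\alpha>0:w^{-1}\alpha<0\}$ lies in $\Psi$ and has $q$ elements. Put $x=w\lambda$, so that $\nu=x-\sum_{\alpha\in D}\alpha$.

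Also $\nu-\mu$ is a weight of the fibre of $\wedge^m(\Omega^{\oplus r})$. Hence $\nu=\mu-\sum m_\alpha\alpha$ with $0\le m_\alpha\le r$ and $\sum m_\alpha=m$. Take $c_\alpha=m_\alpha-1$ on $D$, and $c_\alpha=m_\alpha$ elsewhere. The inequalities hold because $(x,\alpha)\le0$ on $D$ and $(x,\alpha)\geq0$ off $D$. ∎

**Notation.** For a weakly decreasing integer vector $x$, let $x^+$ be the sum of its positive entries and $-x^-$ the sum of its negative entries. Put $\Sigma x=x^+-x^-$. Let $u$ and $v$ be the numbers of positive and negative entries of $x$, and let $u',v'$ be those of a second vector $x'$. Define
$$\Delta(x,x')=\sum_{x_i>0}\min\bigl(x_i,\ \#\{j:x'_j\le-x_i\}\bigr).$$
The following facts are immediate.

- **(D1)** If $v'=0$, then $\Delta=0$.
- **(D2)** If $x'^-=v'$, then $\Delta$ is at most the number of entries of $x$ equal to $1$. If $x'^-\le v'+1$, then $\Delta\le u$.
- **(D3)** If $u\le2$ and the positive part of $x$ is not $(1,1)$, then $\Delta\le x'^-$. Indeed, an entry $-t$ of $x'$ is then counted for at most $t$ indices $i$.

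## 5. Type A

Write weights of $GL_n$ as vectors with sum $0$, and put $\epsilon=(1,1,-1,-1)$.

**Lemma 6.** *Let $s=\lambda^+$.*

(a) *For any $r$: if $n\le2$, then $f(\lambda)\ge s$. If $n=3$, then $f(\lambda)\ge s-1$, and $f(\lambda)\ge s$ when $\lambda_2=0$.*

(b) *For $r=2$ and $n\le4$: $f(\lambda)\ge s$ for $\lambda\neq\epsilon$, and $f(\epsilon)\ge1$.*

(c) *For $r=2$ and $n=5$: $f(\lambda)\ge s-1$. If $\lambda$ has only one positive or only one negative entry, then $f(\lambda)\ge s$, unless $\lambda$ is $(1,1,0,0,-2)$ or $(2,0,0,-1,-1)$.*

*In all these cases, $f(\lambda)\ge\max(s-1,s/2)$.*

*Proof.* We use induction on $n$, applying Lemma 5 with $L=GL_{n-1}\times GL_1$. Thus $x=(y,t)$ is a rearrangement of $\lambda$, and
$$\mu_i=y_i+c_i,\qquad \sum c_i=t,\qquad f(\lambda)\ge t+f(\mu).$$
This gives $f(0)\ge0$. For $\lambda\ne0$ we may assume by duality that $\lambda$ has no more negative than positive entries. So its number $v$ of negative entries is at most $2$, and $v=1$ if $n\le3$.

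If $t<0$, at least $|t|$ entries of $y$ are $\le t$. Hence $v=2$, $t=-1$ and $\mu=y-e_{n-1}$. In particular $\mu^+=s$ and $\mu\ne\epsilon$.

If $t\ge0$, then
$$t+\mu^+\ge s-\#\{i:0<y_i\le t\}.$$
This proves (a).

Now let $r=2$. If $t\ge0$, then also $\mu_i\le y_i+1$ whenever $y_i<0$, so $\mu^+\ge s-v$. Thus $t+\mu^+\ge s$, except in the case

$(*)$ $\quad t=1$, $v=2$, and $y$ has an entry $1$,

where $t+\mu^+\ge s-1$. For $n\le3$ this proves (b). It also shows, by induction, that $s\le n-1$ whenever $n\le3$ and $f(\lambda)$ is finite.

For $n=4$, the case $(*)$ forces $\lambda=\epsilon$. So does $t<0$, because then $s=\mu^+\le2$. In both cases $f(\lambda)\ge1$. This proves (b).

For $n=5$, the bound $s-1$ can fail only if $(*)$ holds, $\mu=\epsilon$ and $s=4$. But $t=1$ and $\mu_1=1$ force $y_1\le1$, and then $s\le3$.

If $n=5$ and $v=1$, the bound $s$ can fail only if $\mu=\epsilon$. Then $-1=\mu_4\le1-s$, so failure requires $s=2$ and $t=0$. Since $y_1\le\mu_1=1$, we get $\lambda=(1,1,0,0,-2)$. ∎

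**Lemma 6, Lemma 2(c) and §3 prove Theorem A.**

**Proposition 7.** (V) *holds for $A_4$ and all $r$, for $(A_5,3)$, and for $(A_8,2)$.*

*Proof.* Take $L=GL_a\times GL_b$ with $(a,b)=(2,3),(3,3),(4,5)$ respectively. Negate and reverse the coordinates of the second block, so that $\Psi=\{e_i+e'_j\}$.

If (V) fails, Lemma 5 gives weights $(x,x')$ and $(\mu,\mu')$ and integers $c_{ij}$ with
$$d:=-\sum c_{ij}=\Sigma x=\Sigma x',\qquad f(\mu)+f(\mu')\le d-1 .$$
Put $s=\mu^+$, $N=x^-$ and $\Delta=\Delta(x,x')$, and define $s',N',\Delta'$ symmetrically. The lower bounds on the $c_{ij}$ give
$$\mu_i\ge x_i-\#\{j:x'_j\le-x_i\}\quad(x_i>0),\qquad \mu^+\ge x^+-\Delta.\tag{3}$$

Let $I=\{i:x_i>0\}$ and $J=\{j:x'_j\ge0\}$. Then $c_{ij}\ge0$ on $I\times J$, and $c_{ij}\le r-1$ on $I^c\times J^c$. Therefore
$$\sum_I\mu_i+\sum_J\mu'_j=d+N+N'+\sum_{I\times J}c_{ij}-\sum_{I^c\times J^c}c_{ij}\ \ge\ d+N+N'-(r-1)(a-u)v'.\tag{4}$$
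Exchanging the blocks gives
$$s+s'\ge d+N+N'-(r-1)(b-u')v.\tag{5}$$

Lemma 6 gives $s,s'\le d$ and $s+s'\le2d-2$. Since $x^+=d+N$, inequality (3) and its mirror image give
$$\Delta\ge N,\qquad\Delta'\ge N',\qquad\Delta+\Delta'\ge N+N'+2.\tag{6}$$
By (D1), this forces $v,v'\ge1$.

*Step 1: $u\le2$.* Otherwise $a=4$, $u=3$ and $r=2$. Then $\sum_I\mu_i=-\mu_4\le f(\mu)$, so the left side of (4) is at most $d$. The right side is at least $d+1$, a contradiction.

*Step 2: neither $x$ nor $x'$ has positive part $(1,1)$.* If $x'$ does, then $d=N'=1$ and $\mu=\mu'=0$. By (3), all positive entries of $x$ equal $1$, so $x$ also has positive part $(1,1)$.

So suppose that $x$ does. In the same way, $d=N=1$, $\mu=\mu'=0$, and all positive entries of $x'$ equal $1$. Thus $u'=1+N'$. It follows that $N'=1$: for $b=3$ because $u'\le2$, and for $b=5$ by (5). Now (4) reads $0\ge3-(r-1)(a-2)$, which is false in all three cases.

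*Step 3.* By (D3), $\Delta\le N'$. Hence $\Delta'\ge N+2$ by (6), and $u'\ge3$ by (D3). So $(a,b,r)=(4,5,2)$, and (5) gives
$$s+s'\ge d+N+N'-2v.$$

If $\mu\ne\epsilon$, then $s\le d-1$ and $s+s'\le d$. By (3), $N'\ge\Delta\ge N+1$. Since $N\geq v$, this contradicts the last display.

If $\mu=\epsilon$, then $d\ge2$, $s'\le d-1$ and $s+s'\le d+1$. Since $N'\ge N\ge v$, the last display forces $N=v$. As $x_1\ge2>\mu_1$, inequality (3) gives $N'\ge2$. Its mirror image gives $\Delta'\ge N'+1\ge3$, so by (D2) $x'$ has at least three entries equal to $1$. Since $x'^+=d+N'\ge4$, we get $u'=4$. Then (5) gives $s+s'\ge d+2$, a contradiction. ∎

## 6. Types C and D

Take $L=GL_n$. Then $\Psi=\{e_i+e_j\}$, with $i\le j$ in type $C$ and $i<j$ in type $D$.

For $x,\mu$ as in Lemma 5(b), the inequalities (3) hold with $x'=x$. Write $\Delta=\Delta(x,x)$ and $N=x^-$. If $r=2$, pairing $\mu=x+\sum c_\alpha\alpha$ with the vector $(\operatorname{sgn}x_i)_i$ gives
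$$\mu^++\mu^-\ge\Sigma x+2N-v(n\pm1-u),\tag{7}$$
with $+$ in type $C$ and $-$ in type $D$. Neither (3) nor (7) requires $\Sigma\mu=0$.

**Proposition 8.** (V) *holds for $C_3$ and all $r$, for $(C_5,2)$, and for $(D_5,2)$.*

*Proof.* Otherwise there are $x,\mu$ with $\Sigma x=2d$ and $f(\mu)\le d-1$. By Lemma 6, $s=\mu^+\le\min(d,2d-2)$. By (3),
$$\Delta\ge N+\max(d,2).$$
So $v\ge1$ by (D1). Then $x^+\ge3$, and $u\ge3$ by (D3). This is impossible for $n=3$.

For $n=5$ and $r=2$, inequality (7) gives $2d\ge2s\ge2d+2N-3v$. If $v=2$, then $u=3$ and $N\le3$. So (D2) gives $\Delta\le3<N+2$, a contradiction.

If $v=1$, then $N=1$ and $s=d$, so $d\ge2$. By (D2), $x$ has at least $d+1$ entries equal to $1$. Since $x^+=2d+1$, we must have $d=2$ and $x=(2,1,1,1,-1)$. Now (3) and $s=2$ force $\mu=(2,0,0,0,-2)$. But then $f(\mu)\ge2$ by Lemma 6(c), a contradiction. ∎

## 7. Type B

### 7.1. The pair $(B_5,2)$

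Take $L=GL_5$. The spinor variety $G/P$ is also homogeneous under $SO_{12}$. Its tautological bundles $\mathcal U$ of rank $5$ and $\mathcal F$ of rank $6$ fit into an exact sequence
$$0\to\mathcal U\to\mathcal F\to\mathcal O\to0,$$
and $\mathcal V_\mu=S_\mu\mathcal U^*$. We prove $g(\mathcal V_\mu)\le f(\mu)$ by passing to type $D_6$.

Choose integers $j$ and $\tau$ such that $(\mu_1,\dots,\mu_j,\tau,\mu_{j+1},\dots,\mu_5)$ is weakly decreasing. On $Gr(5,\mathcal F)$, with tautological bundle $\mathcal U'$, the section $\mathcal U'=\mathcal U$ has Koszul resolution $\wedge^\bullet\mathcal U'$. Tensor this resolution with $S_\mu\mathcal U'^*\otimes(\mathcal F/\mathcal U')^{-(\tau+5-j)}$ and push forward.

By Pieri's rule and Bott's theorem, $\mathcal V_\mu$ is then an iterated extension, in the derived category, of bundles $S_\kappa\mathcal F^*$ placed in degree $\Sigma\kappa-\tau$. Here $\kappa$ runs over weakly decreasing vectors of the form
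$$\kappa=(\mu_1-\sigma_1,\dots,\mu_j-\sigma_j,\ \tau,\ \mu_{j+1}+\sigma_{j+1},\dots,\mu_5+\sigma_5),\qquad\sigma_i\in\{0,1\}.$$
A vector of this form that is not weakly decreasing has an adjacent ascent by exactly $1$, so it contributes nothing.

By Lemma 5(b) for $D_6$, the number $g(\mathcal V_\mu)$ is at most one of the integers
$$\gamma=\tfrac12(\Sigma x+\Sigma\kappa)-\tau,\qquad\text{where }\kappa=x+\sum c_\alpha\alpha.$$
Put $\delta=\Sigma x-\kappa^+$. Inequalities (3) and (7) become
$$\delta\le\Delta-N,\qquad \delta\le\kappa^--2N+v(5-u).\tag{8}$$
By (D1) and (D3), the first of these implies:
$$\text{if }\delta\ge1,\text{ then }v\ge1,\text{ and either }u\ge3\text{ or }\delta=\Sigma x=1.\tag{9}$$

Let $s=\mu^+$. First take $\tau=0$. Then $\kappa^+\le s$ and $\gamma=\kappa^++\frac12(\delta-\kappa^-)$. By (8) and (9), $\delta-\kappa^-\le1$, so $\gamma\le s$. By Lemma 6, it remains to prove $g(\mathcal V_\mu)\le s-1$ when $s\ge2$ and $f(\mu)=s-1$.

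*Case $\mu_5\le-2$.* Keep $\tau=0$, and suppose $\gamma=s$. Then $\kappa^+=s$ and $\delta=\kappa^-\ge1$, so $\Sigma x\ge3$. By (9) and (8), $u=3$ and $N=v\ge1$.

Since $x^+\ge4$, at most two entries of $x$ equal $1$. Thus (D2) and (8) force $\delta=v=1$ and $x=(s,1,1,0,0,-1)$. By (3), $\mu_1\ge\kappa_1\ge s$, so $\mu$ has only one positive entry. Lemma 6(c) gives $f(\mu)\ge s$, a contradiction.

*Case $\mu_5=-1$.* Then also $\mu_4=-1$. Take $j=5$ and $\tau=-1$. We get $\kappa_4=\kappa_5=\kappa_6=-1$, $\Sigma\kappa\le-1$ and $\kappa^+\le s$.

Suppose $\gamma\ge s$. Then $\Sigma x\ge2s-1\ge3$ and $\delta\ge1$. By (9), $u\ge3$ and $v\ge1$. Let $z\le3-v$ be the number of zero entries of $x$. Pair $\kappa=x+\sum c_\alpha\alpha$ with the vector equal to $1$ where $x_i\ge0$ and to $-1$ elsewhere. This gives
$$\Sigma\kappa+2v\ge\Sigma x+2N-z(z-1)-v(v-1).$$
Hence $4+2(N-v)\le z(z-1)+v(v-1)$, which forces $u=v=3$ and $N\le4$. Then (D2) gives $\Delta\le3\le N$, contradicting $\delta\ge1$.

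So (V) holds for $(B_5,2)$.

### 7.2. Induction along quadrics

For $B_n$ take $L=GL_1\times SO_{2n-1}$, so that $G/P$ is a quadric. Write $x=(t;y)$. Denote the coefficients of the roots $e_1$ and $e_1\pm e_{j+1}$ by $c_0$ and $c_j^\pm$, and write $|\cdot|$ for the coordinate sum. Lemma 5 gives
$$f(\lambda)\ge f(\mu)-t,\qquad\mu_j=y_j+c_j^+-c_j^-,\qquad c_0+\sum(c_j^++c_j^-)=-t.$$
Consequently
$$|\mu|=|y|+t+c_0+2\sum c_j^+.\tag{10}$$

Suppose $t>0$. Then $c_0,c_j^+\ge0$, so at least $t$ indices $j$ have $(c_j^+,c_j^-)=(0,-1)$. These indices satisfy $y_j\ge t$. Thus
$$t>0\ \Longrightarrow\ t\le n-1,\quad y_t\ge t,\quad \mu_t\ge t+1,\quad|\mu|\ge|\lambda|.\tag{11}$$

**Type $B_2$, any $r$.** We claim that
$$f(a,b)\ge\max(a-1,b)\ge\lfloor(a+b)/2\rfloor.\tag{12}$$
For $B_1$ we have $f(\mu)\ge|\mu|$ by Lemma 6(a). If $t=-a$, then $f\ge a$. If $t>0$, then $y=a$ and $f\ge a$ by (11). Otherwise $t=-b$ and $y=a>b$. Then $c_1^+\ge0$, and (10) gives $f\ge a-1\geq b$.

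**Type $B_3$, any $r$.** If $t>0$, then $f(\mu)\ge\mu_1-1\ge t$ by (11) and (12). Hence $f\ge0$, and (V) holds.

**Lemma 9.** *For $B_3$ and $r=3$, if $\lambda_i\ge i+1$ and $\lambda\ne(2,0,0)$, then $f(\lambda)\ge i$.*

*Proof.* We may assume $-i<t\le2$. For $i=3$ no case remains, since $|t|\ge4$.

For $i=2$ we have $y_1,y_2\ge3$, so $c_j^+\ge0$. By (10), $|\mu|\ge4,5,7,8$ for $t=-1,0,1,2$ respectively. Now apply (12).

Let $i=1$. If $t=2$, then $|\mu|\ge6$. If $t=1$, then either $|\mu|\ge4$, or $\lambda=(2,1,0)$ and $\mu_1=3$. In these cases (12) suffices.

If $t=0$, it suffices to show $|\mu|\ge2$. When $y_2>0$, this follows from (10). Otherwise $y=(a,0)$ with $a\ge3$, and $\mu_1\ge a-2$. So only $a=3$, $\mu=(1,0)$ remains.

In that case $c_1^+=0$, $c_1^-=2$, $c_2^\pm=-1$ and $c_0=0$. In the proof of Lemma 5(b) we then have $D=\Psi\setminus\{e_1+e_2\}$, $m=4$ and $\nu=(-4;4,0)$. Thus the $SO_5$-module $V_{(4,0)}$ would occur in $(k^5)^{\otimes5}$. It does not, because its two extensions to $O_5$ have partitions $(4)$ and $(4,1,1,1)$, and neither has odd size at most $5$. ∎

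### 7.3. The pair $(B_4,3)$

By (11) and Lemma 9, $f(\lambda)<0$ is possible only if $t=1$ and $\mu=(2,0,0)$. Then $\lambda$ is the highest root $\theta=(1,1,0,0)$, and $f(\theta)\ge-1$.

So if (V) failed, Lemma 2(a) would give a nonzero $H^1(\widetilde{\mathcal N}_3,\mathcal O)$ generated by copies of $V_\theta$. The next lemma excludes this. Like [HV], it computes sheaf cohomology through a Verma-type presentation.

**Lemma 10.** *In type $B_4$, the module $V_\theta$ does not occur in $H^1(\widetilde{\mathcal N}_r,\mathcal O)$.*

*Proof.* *Step 1.* Let $b_1,\dots,b_r$ be the tautological matrices on $\widetilde{\mathcal N}_r(B_2)$. We claim that every equivariant map $\widetilde{\mathcal N}_r(B_2)\to V_{(2,0)}\subset\operatorname{End}(k^5)$ is a linear combination of words in the $b_i$ of length at least $2$.

By (12) and Lemma 2, $\mathcal O(\widetilde{\mathcal N}_r(B_2))$ is generated over $k[\mathfrak{so}_5^r]$ by $1$ and copies of $V_{(1,0)}$. These copies have degree at least $2$, because $H^0(T_X)=\mathfrak{so}_5$. Moreover, $V_{(2,0)}$ does not occur in
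$$V_{(1,0)}\otimes\mathfrak{so}_5=V_{(2,1)}\oplus V_{(1,1)}\oplus V_{(1,0)}.$$
So an equivariant map of degree at most $3$ comes from $\mathfrak{so}_5^r$. By the first fundamental theorem for $O_5=SO_5\times\{\pm1\}$ [P], it is a combination of words multiplied by traces of words. Traces of nonempty words vanish on the nullcone. Words of length $0$ or $1$ have no traceless symmetric part.

An equivariant map of degree at least $4$ is determined by its restriction to $\mathfrak n^r$. By weights, that restriction has degree $4$ and takes values in the lowest weight line. Its coefficient is a combination of monomials $\xi_1(b_i)\xi_2(b_j)\xi_2(b_l)\xi_1(b_m)$, where $\xi_1,\xi_2$ are the simple root coordinates. These maps are multiples of the words $b_ib_jb_lb_m$. This proves the claim.

*Step 2.* In $B_4$ take $L=GL_2\times SO_5$. The nilradical of $\mathfrak p$ is $\mathfrak u=\mathfrak g_{-1}\oplus\mathfrak g_{-\theta}$, where $\mathfrak g_{-1}=k^2\otimes k^5$. The bracket gives a symplectic form $\omega$ on $\mathfrak g_{-1}$. Put
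$$M=\mathcal O(P\times_B\mathfrak n^r)=\mathcal O(\widetilde{\mathcal N}_r(A_1))\otimes\mathcal O(\widetilde{\mathcal N}_r(B_2))\otimes k[\mathfrak u^r].$$
Since (V) holds for $A_1$ and $B_2$,
$$\operatorname{Hom}_G(V_\theta,H^1(\widetilde{\mathcal N}_r,\mathcal O))=\operatorname{Ext}^1_P(V_\theta,M)=\operatorname{Ext}^1_{U(\mathfrak u)}(V_\theta,M)^L.$$

The module $V_\theta$ is a quotient of the generalized Verma module $U(\mathfrak u)v_\theta$, which is free of rank one over $U(\mathfrak u)$. The kernel is generated by the span $K$ of the vectors $y^2v_\theta$, where $y$ runs over the $L$-orbit of a root vector for $-(e_2-e_3)$. So it suffices to prove that the induced map
$$\operatorname{Hom}_L(kv_\theta,M)\to\operatorname{Hom}_L(K,M),\qquad\phi\mapsto(y^2v_\theta\mapsto y^2\phi),$$
is surjective.

We have $K\cong\mathfrak{sl}_2\otimes V_{(2,0)}$, with trivial action of the centre of $L$. Write the $\mathfrak l$-components of a point of $P\times_B\mathfrak n^r$ as $\ell_i=a_i\otimes1+1\otimes b_i$, and its $\mathfrak g_{-1}$-components as $y_i$. The equivariant maps $\widetilde{\mathcal N}_r(A_1)\to\mathfrak{sl}_2$ are spanned by the $a_l$, by weights. By Step 1, $\operatorname{Hom}_L(K,M)$ is therefore spanned by the maps
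$$y^2v_\theta\mapsto\omega\bigl(y,(a_l\otimes b_iTb_j)y\bigr),$$
where $T$ is a possibly empty word in $b_1,\dots,b_r$.

Take $\phi=\omega(y_i,(a_l\otimes T)y_j)\in M$. It is an $L$-semi-invariant of weight $\theta$. The element $\exp(ty)$ fixes each $\ell_i$ and sends $y_i$ to $y_i-t\ell_iy$. Since all products $a_ia_l$ vanish,
$$y^2\phi=2\,\omega\bigl(\ell_iy,(a_l\otimes T)\ell_jy\bigr)=-2\,\omega\bigl(y,(a_l\otimes b_iTb_j)y\bigr).$$
This proves surjectivity. ∎

## 8. Type $G_2$

Let $\alpha$ and $\beta$ be the short and long simple roots, and let $L$ have simple root $\beta$. Then $G/P$ is the five-dimensional quadric, and $f_L(t\beta)\ge t$ by Lemma 6(a). It suffices to prove $g(\mathcal V_{t\beta})\le t$ for all $t\ge0$.

For $t=0$, regard the quadric as an $SO_7$-variety. By (11), $q-m>0$ forces $\mu\ne0$, so $g(\mathcal O)\le0$.

For $t\ge1$, suppose that (2) holds with $q-m>t$. Then $\nu$ is $t\beta$ minus a sum of $m$ roots. The set $D$ consists of the first $q$ roots in the list
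$$\gamma_1=\alpha,\quad\gamma_2=3\alpha+\beta,\quad\gamma_3=2\alpha+\beta,\quad\gamma_4=3\alpha+2\beta,\quad\gamma_5=\alpha+\beta.$$
The weight $\nu+\rho$ pairs negatively with each element of $D$. Each possible value of $q$ gives a contradiction.

- If $q=2$, then $t=1$ and $m=0$, so $\langle\nu+\rho,\gamma_2^\vee\rangle=1$.
- If $q=3$, then $m\le1$, so $\langle\nu+\rho,\gamma_3^\vee\rangle\ge5-3>0$.
- If $q=4$, then $m\le2$, so $\langle\nu+\rho,\gamma_4^\vee\rangle\ge3+t-4\ge0$.
- If $q=5$, then $m\le3$, so $\langle\nu+\rho,\gamma_3^\vee\rangle\ge5-9=-4$. But here $w^{-1}\gamma_3=-\gamma_3$, so this pairing equals $-\langle\lambda+\rho,\gamma_3^\vee\rangle\le-5$.

Hence (V) holds for $G_2$ and all $r$. All cases in (1) are now established, which completes the proof of Theorem B. ∎
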